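\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\ud}{u^{\delta}}
\newcommand{\umin}{\underline{u}}
\newcommand{\umax}{\overline{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\co}{co}

\title{A short proof of a convergence rate for front tracking\\ with discontinuous flux}
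\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal and Towers showed that front tracking for the two-flux problem converges in $L^1$ at a rate of at least one half, with no convexity, monotonicity or crossing condition on the fluxes. We give a short proof of their theorem which needs neither an auxiliary difference scheme nor specially prepared initial data. The main observation is that a dilation centered on the interface maps solutions to solutions, so that $L^1$ contraction supplies a substitute for the missing $\BV$ bound. The proof also improves the error bound from $O(\delta^{1/2})$ to $O(\delta\abs{\log\delta}^{1/2})$.
\end{abstract}

\section{Introduction}\label{sec_intro}

This note concerns the error made by front tracking when the flux of a scalar conservation law switches from $g$ to $f$ at $x=0$. With $\Pi_T=\R\times(0,T)$, the problem is
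\begin{equation}\label{P}
\text{Problem $P$:}\quad
\begin{cases}
u_t+\mF(x,u)_x=0 & \text{in }\Pi_T,\\
u(\cdot,0)=u_0,
\end{cases}
\qquad
\mF(x,u)=\begin{cases} g(u), & x<0,\\ f(u), & x>0.\end{cases}
\end{equation}
Given a discretization parameter $\delta>0$, front tracking solves exactly
\begin{equation}\label{Pd}
\text{Problem $P^\delta$:}\quad
\begin{cases}
\ud_t+\mF^\delta(x,\ud)_x=0 & \text{in }\Pi_T,\\
\ud(\cdot,0)=\ud_0,
\end{cases}
\qquad
\mF^\delta(x,u)=\begin{cases} g^\delta(u), & x<0,\\ f^\delta(u), & x>0,\end{cases}
\end{equation}
in which $f^\delta,g^\delta$ are polygonal and $\ud_0$ is a step function. The main theorem of Ghoshal and Towers \cite[Theorem~3.1]{GT} bounds the $L^1$ error by an explicit quantity of order $\delta^{1/2}$. We give a simpler proof, and obtain their inequality as a consequence of a bound of order $\delta\abs{\log\delta}^{1/2}$ (Theorem~\ref{thm_main}). The hypotheses are theirs.

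\begin{assumption}\label{ass_data}
For some $\umin<\umax$ and $X>0$:
\begin{enumerate}
\item[(A1)] $f,g\in C^2([\umin,\umax])$, and $f=g$ at $\umin$ and at $\umax$;
\item[(A2)] neither flux is affine on a nondegenerate interval;
\item[(A3)] $f-g$ has finitely many zeros in $(\umin,\umax)$ and changes sign at each of them;
\item[(A4)] $u_0\in\BV(\R)$ takes values in $[\umin,\umax]$, and equals constants $u_L$ for $x\le -X$ and $u_R$ for $x\ge X$.
\end{enumerate}
\end{assumption}

Let $L=\max(L_f,L_g)$, where $L_f,L_g$ are Lipschitz constants of $f,g$, and let $\norm{\cdot}_\infty$ be the maximum norm on $[\umin,\umax]$. We keep the constants of \cite{GT}:
\begin{equation}\label{constants}
\begin{aligned}
Y&=X+2LT, & \mC_1&=1+\tfrac18T\max(\norm{f''}_\infty,\norm{g''}_\infty),\\
\mK_1&=2LT\TV(u_0)+T(\norm{f}_\infty+\norm{g}_\infty), & \mK_2&=\umax-\umin+\TV(u_0).
\end{aligned}
\end{equation}

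\medskip\noindent
{\bf The front tracking algorithm.}
The fluxes $f^\delta,g^\delta$ interpolate $f,g$ linearly on a partition of $[\umin,\umax]$ of mesh at most $\delta$. They are $L$-Lipschitz, and the usual interpolation estimate gives
\begin{equation}\label{eta}
\eta:=\max\bigl(\|f-f^\delta\|_\infty,\|g-g^\delta\|_\infty\bigr)
\le\tfrac18\max(\norm{f''}_\infty,\norm{g''}_\infty)\,\delta^2\le \mC_1\delta^2/T .
\end{equation}
The step function $\ud_0$ has finitely many jumps, takes values in $[\umin,\umax]$, and satisfies
\begin{equation}\label{init}
\ud_0=u_0\ \text{ for }\abs{x}>X,\qquad \TV(\ud_0)\le\TV(u_0),\qquad \|\ud_0-u_0\|_{L^1(\R)}=O(\delta).
\end{equation}
As in \cite{GT}, the algorithm is assumed to produce finitely many fronts at each time. Its output $\ud$ is then a vanishing viscosity solution of Problem $P^\delta$, and this is the only property of $\ud$ that we use.

\medskip\noindent
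{\bf Vanishing viscosity solutions.}
Write $\co(a,b)$ for the closed interval with endpoints $a$ and $b$.

\begin{definition}[$\Gamma$ condition, \cite{Diehl,AKR}]\label{def_gamma}
We write $(a_-,a_+)\in\Gamma(g,f)$ if $g(a_-)=f(a_+)$ and, for some $a_\Gamma\in\co(a_-,a_+)$,
\begin{align*}
(a_\Gamma-a_-)(g(c)-g(a_-))&\ge0\quad\text{for all }c\in\co(a_-,a_\Gamma),\\
(a_+-a_\Gamma)(f(c)-f(a_+))&\ge0\quad\text{for all }c\in\co(a_\Gamma,a_+).
\end{align*}
\end{definition}

\begin{definition}[Vanishing viscosity solution, \cite{AKR}]\label{def_sol}
A weak solution $u:\Pi_T\to[\umin,\umax]$ of \eqref{P} is a vanishing viscosity solution if
\begin{enumerate}
\item[(D1)] it satisfies the Kru\v{z}kov entropy inequalities, up to $t=0$, with flux $g$ in $x<0$ and with flux $f$ in $x>0$;
\item[(D2)] for a.e.\ $t$ the traces $u_\pm(t)=\operatorname*{ess\,lim}_{x\to0^\pm}u(x,t)$ exist and $(u_-,u_+)\in\Gamma(g,f)$.
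\end{enumerate}
The definition for \eqref{Pd} is the same, with $g^\delta,f^\delta$ in place of $g,f$.
\end{definition}

As in \cite{GT}, we work with the representatives in $C([0,T];L^1_\loc(\R))$; for time continuity see \cite{CG,KT}. From the theory of discontinuous fluxes we need only well-posedness.

\begin{theorem}[Existence and contraction, \cite{AKR,KT}]\label{thm_wp}
Under Assumption~\ref{ass_data}, Problem $P$ has a vanishing viscosity solution. Any two vanishing viscosity solutions $z,\tilde z$ with the same flux, $\mF$ or $\mF^\delta$, satisfy
\begin{equation}\label{contraction}
\norm{z(\cdot,t)-\tilde z(\cdot,t)}_{L^1(\R)}\le\norm{z(\cdot,0)-\tilde z(\cdot,0)}_{L^1(\R)},\qquad t\in[0,T].
\end{equation}
\end{theorem}

We also use the following classical facts about a single $L$-Lipschitz flux \cite{Kruzkov,HR}. Two entropy solutions which agree initially on an interval agree on its domain of determinacy, whose sides move inward at speed $L$. The entropy solution with data $z_0\in\BV(\R)$ lies at time $t$ within $L^1$ distance $Lt\TV(z_0)$ of $z_0$.

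\medskip
Front tracking is first order accurate if $f=g$, by Lucier \cite{Lucier}, and for strictly monotone fluxes, by Ruf \cite{Ruf}. Both results rest on $\BV$ bounds, which can fail for Problem~$P$ \cite{ADGG}. For the general case we know of no estimate other than that of \cite{GT}. There the primitives of $u$ and $\ud$ are compared in $L^\infty$, and the result is interpolated with a variation bound away from the interface, adapted from \cite{BGKT}. These steps are carried out on Godunov approximations of both problems, for specially constructed initial data, and are followed by a passage to the limit. (The choice $r=\delta^{2/3}$ in \cite[Lemma~3.4]{GT} would already give the rate $2/3$.)

We keep from \cite{GT} the plan of comparing primitives and interpolating, but use none of the lemmas of that paper. There are three simplifications.
\begin{itemize}
\item One application of \eqref{contraction}, to a solution and its dilate, replaces the discrete variation estimates.
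\item The primitives are compared directly, at a maximum point of their difference. This uses the textbook description of the jumps of a $\BV$ function, and removes the Godunov scheme and its convergence theory.
\item We compare $\ud$ with the solution of Problem $P$ that has the same initial data $\ud_0$. This removes the construction of special data.
\end{itemize}

Several of the ideas have earlier sources. Deducing regularity from scaling and contraction goes back to B\'enilan and Crandall \cite{BC}. Error estimates by interpolation from a norm of the primitive go back to Nessyahu and Tadmor \cite{NT}. Primitives of front tracking solutions are studied in \cite{KR}, and a comparison estimate for primitives of viscous approximations with discontinuous flux is proved in \cite{BGS}. For the relation between interface conditions and Hamilton--Jacobi equations see \cite{CFGM,FIM}.

Section~\ref{sec_jumps} collects what we need about jumps. Section~\ref{sec_main} proves the main theorem. Section~\ref{sec_bv} recovers the first order rate when the variation is bounded.

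\section{Admissible jumps}\label{sec_jumps}

For continuous $q$, the Godunov flux with left state $a$ and right state $b$ is
\[
G_q(a,b)=\min_{[a,b]}q\quad\text{if }a\le b,\qquad G_q(a,b)=\max_{[b,a]}q\quad\text{if }a\ge b.
\]
It is nondecreasing in $a$ and nonincreasing in $b$, and $\abs{G_q-G_{\tilde q}}\le\norm{q-\tilde q}_\infty$. By Definition~\ref{def_gamma}, a pair $(a_-,a_+)\in\Gamma(g,f)$ satisfies
\begin{equation}\label{gamma_godunov}
G_g(a_-,a_\Gamma)=g(a_-)=f(a_+)=G_f(a_\Gamma,a_+).
\end{equation}
This way of writing the $\Gamma$ condition is known; see for instance \cite{ACD}.

\begin{lemma}\label{lem_jump}
Let $f,g,\tilde f,\tilde g$ be any continuous functions with $\|f-\tilde f\|_\infty\le\eta$ and $\norm{g-\tilde g}_\infty\le\eta$. Let $(a_-,a_+)\in\Gamma(g,f)$ and $(b_-,b_+)\in\Gamma(\tilde g,\tilde f)$. If $a_-\ge b_-$ and $a_+\le b_+$, then
\[
\tilde f(b_+)-f(a_+)\le\eta .
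\]
\end{lemma}

\begin{proof}
By \eqref{gamma_godunov} and monotonicity,
\begin{align*}
\tilde f(b_+)&=G_{\tilde g}(b_-,b_\Gamma)\le G_{\tilde g}(a_-,a_\Gamma)\le f(a_+)+\eta &&\text{if }a_\Gamma\le b_\Gamma,\\
\tilde f(b_+)&=G_{\tilde f}(b_\Gamma,b_+)\le G_{\tilde f}(a_\Gamma,a_+)\le f(a_+)+\eta &&\text{if }a_\Gamma\ge b_\Gamma.\qedhere
\end{align*}
\end{proof}

The lemma also applies to ordinary shocks. Suppose that the function equal to $a_\pm$ for $\pm(x-st)>0$ is an entropy solution with flux $f$, and put $f_s(c)=f(c)-sc$. The Rankine--Hugoniot and Ole\u{\i}nik conditions read $f_s(a_-)=f_s(a_+)$ and $(a_+-a_-)(f_s(c)-f_s(a_-))\ge0$ for $c\in\co(a_-,a_+)$. Taking $a_\Gamma=a_+$, we get
\begin{equation}\label{oleinik}
(a_-,a_+)\in\Gamma(f_s,f_s).
\end{equation}
The case $a_-=a_+$ is included. Such two-state solutions will arise from the following standard property of $\BV$ functions.

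\begin{theorem}[{Federer--Vol'pert, \cite[Theorem~3.78]{AFP}}]\label{thm_FV}
Let $\Omega\subset\R^2$ be open and $Z\in\BV_\loc(\Omega;\R^2)$. For every $p\in\Omega$ outside a set of one-dimensional Hausdorff measure zero, $Z(p+r\,\cdot)$ converges in $L^1_\loc(\R^2)$, as $r\downarrow0$, to a function which is constant on each side of some line through the origin. The two constants may coincide.
\end{theorem}

In particular, the exceptional set projects onto a null set of the $t$-axis.

\section{Proof of the main theorem}\label{sec_main}

The function $\ud_0$ satisfies (A4), so Problem $P$ has a solution with initial data $\ud_0$. Call it $v$. By \eqref{contraction},
\begin{equation}\label{u_v}
\norm{u(\cdot,t)-v(\cdot,t)}_{L^1(\R)}\le\|u_0-\ud_0\|_{L^1(\R)} .
\end{equation}
It remains to estimate $w=v-\ud$. The first lemma shows that $w$ changes little under dilation, and the second that it has a small primitive.

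\begin{lemma}\label{lem_dilation}
Let $z$ be $v$ or $\ud$, and let $t\in[0,T]$. Then $z(x,t)=\ud_0(x)$ for $\abs{x}>Y$, and
\begin{equation}\label{dilation}
\int_\R\abs{z(x+hx,t)-z(x,t)}\,dx\le Y\mK_2\,h\qquad\text{for all }h>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $z_0=\ud_0$. In each of the regions $x<-Lt$ and $x>Lt$, $z$ coincides with the entropy solution of a single-flux problem with data $z_0$. This gives the first assertion. As the interval between the two regions has length $2Lt$, it also gives
\begin{equation}\label{time}
\norm{z(\cdot,t)-z_0}_{L^1(\R)}\le 2Lt\TV(u_0)+2Lt(\umax-\umin)=2L\mK_2\,t .
\end{equation}

Now fix $t$, put $\lambda=1/(1+h)$, and dilate about the point $(0,t)$:
\[
\tilde z(y,\tau)=z\bigl(\lambda y,\ \lambda\tau+(1-\lambda)t\bigr),\qquad (y,\tau)\in\R\times[0,T].
\]
This change of variables preserves the interface, the equation, (D1) and (D2). So $\tilde z$ is a vanishing viscosity solution with the same flux as $z$. Apply \eqref{contraction} at time $t$, substitute $y=(1+h)x$ on both sides, and use \eqref{time}:
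\begin{align*}
\int_\R\abs{z(x+hx,t)-z(x,t)}\,dx
&\le\int_\R\abs{z_0(x+hx)-z(x,(1-\lambda)t)}\,dx\\
&\le\int_\R\abs{z_0(x+hx)-z_0(x)}\,dx+2L\mK_2(1-\lambda)t .
\end{align*}
The dilation moves a jump of $z_0$ from $a\in[-X,X]$ to $\lambda a$, so the last integral is at most $(1-\lambda)X\TV(u_0)$. Since $1-\lambda\le h$ and $\TV(u_0)\le\mK_2$, we obtain \eqref{dilation}.
\end{proof}

Define
\[
W(x,t)=\int_{-\infty}^x w(y,t)\,dy+t\bigl(g^\delta(u_L)-g(u_L)\bigr).
\]
Then $W(\cdot,0)=0$ and, in distributions,
\begin{equation}\label{gradW}
W_x=v-\ud,\qquad W_t=\mF^\delta(x,\ud)-\mF(x,v).
\end{equation}
Indeed, the two sides of the second identity have the same $x$-derivative and agree for $x<-Y$. In particular $W$ is Lipschitz. The next estimate corresponds to \cite[Lemma~3.1]{GT}.

\begin{lemma}\label{lem_primitive}
We have $\abs{W(x,t)}\le\eta t$ on $\R\times[0,T]$.
\end{lemma}

\begin{proof}
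Since $W(\cdot,t)$ is constant for $x\le -Y$ and for $x\ge Y$, the maximum $m(t)=\max_xW(x,t)$ is attained. The function $m$ is Lipschitz and $m(0)=0$. We show that $m'\le\eta$ a.e. This gives $W\le\eta t$, and exchanging the roles of the two solutions gives $-W\le\eta t$.

We first discard a null set of times. Integrate $W_t$ in time, average over $x\in(0,r)$, and let $r\downarrow0$. By \eqref{gradW} and dominated convergence,
\begin{equation}\label{W0}
W(0,t)=\int_0^t\bigl(f^\delta(\ud_+(\tau))-f(v_+(\tau))\bigr)\,d\tau .
\end{equation}
Next, dilations are translations in the variable $\log\abs{x}$. Hence \eqref{dilation} bounds the variation of $v(\cdot,t)$ and $\ud(\cdot,t)$ on compact subsets of $\R\setminus\{0\}$, uniformly in $t$. The conservation laws then bound the time derivatives as measures, so $(v,\ud)\in\BV_\loc$ in $\Pi_T\cap\{x\ne0\}$. Thus, for a.e.\ $t_0\in(0,T)$:
\begin{itemize}
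\item $m$ is differentiable at $t_0$;
\item (D2) holds at $t_0$ for both solutions, and the derivative of \eqref{W0} at $t_0$ is its integrand;
\item the conclusion of Theorem~\ref{thm_FV} holds for $(v,\ud)$ at every point $(x,t_0)$ with $x\neq0$.
\end{itemize}
Fix such a $t_0$, and choose $x_0$ with $W(x_0,t_0)=m(t_0)$.

\smallskip
\emph{Case $x_0=0$.} The one-sided derivatives of $W(\cdot,t_0)$ at this maximum point are $v_\pm-\ud_\pm$, so $v_-\ge\ud_-$ and $v_+\le\ud_+$. The nonnegative function $m-W(0,\cdot)$ vanishes at $t_0$, and so does its derivative. By \eqref{W0} and Lemma~\ref{lem_jump},
\[
m'(t_0)=f^\delta(\ud_+)-f(v_+)\le\eta .
\]

\emph{Case $x_0\ne0$.} We argue in the same way in a moving frame. Say $x_0>0$; otherwise replace $f$ by $g$. As $r\downarrow0$, the pair $(v,\ud)(x_0+rx,t_0+rt)$ converges in $L^1_\loc$ to a pair which is constant on each side of a line. The components of the limit are entropy solutions on $\R^2$, with fluxes $f$ and $f^\delta$. A weak solution cannot jump across $t=0$, so we may write the line as $x=st$. Let $(v_\pm,\ud_\pm)$ now denote the values for $\pm(x-st)>0$. By \eqref{oleinik},
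\[
(v_-,v_+)\in\Gamma(f_s,f_s),\qquad(\ud_-,\ud_+)\in\Gamma(f^\delta_s,f^\delta_s).
\]
By the definition of $m$,
\[
\frac{W(x_0+rx,t_0+rt)-W(x_0,t_0)}{r}\le\frac{m(t_0+rt)-m(t_0)}{r}.
\]
The functions on the left vanish at the origin and are uniformly Lipschitz, and by \eqref{gradW} their gradients converge in $L^1_\loc$. They therefore converge locally uniformly, and in the limit
\[
(v_\pm-\ud_\pm)\,x+\bigl(f^\delta(\ud_\pm)-f(v_\pm)\bigr)\,t\le m'(t_0)\,t\qquad\text{for }\pm(x-st)\ge0 .
\]
Taking $t=0$ gives $v_-\ge\ud_-$ and $v_+\le\ud_+$. Taking $(x,t)=(-s,-1)$ and applying Lemma~\ref{lem_jump}, with $f_s-f^\delta_s=f-f^\delta$, gives
\[
m'(t_0)\le f_s^\delta(\ud_+)-f_s(v_+)\le\eta.\qedhere
\]
\end{proof}

\begin{theorem}[Main theorem]\label{thm_main}
Under the hypotheses of Section~\ref{sec_intro}, for $0<\delta<Y$ and $t\in[0,T]$,
\begin{equation}\label{main}
\|u(\cdot,t)-\ud(\cdot,t)\|_{L^1(\R)}
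\le 4\delta\Bigl(Y\mC_1\mK_2\log\frac Y\delta\Bigr)^{1/2}+2(\umax-\umin)\delta+\|u_0-\ud_0\|_{L^1(\R)} .
\end{equation}
In particular, for all sufficiently small $\delta$ and all $t\in[0,T]$,
\begin{equation}\label{main_GT}
\|u(\cdot,t)-\ud(\cdot,t)\|_{L^1(\R)}
\le\bigl(2Y\mC_1\{\mK_2\delta^2+4\mK_1\delta\}\bigr)^{1/2}+2(\umax-\umin)\delta .
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{main_GT} contains both assertions of \cite[Theorem~3.1]{GT}. It is stated there for special data, which are cell averages of $u_0$ on a partition of $[-X,X]$ of mesh at most $\delta$ and hence satisfy \eqref{init}. For general data satisfying \eqref{init} it is stated with $\delta\TV(u_0)+\|u_0-\ud_0\|_{L^1(\R)}$ added on the right.
\end{remark}

\begin{proof}
Fix $t$ and omit it from the notation. Since $W_x=w$, for $\eps>0$ and $x\ne0$ we have
\[
w(x)=\frac1\eps\int_0^\eps\bigl(w(x)-w(x+hx)\bigr)\,dh+\frac{W(x+\eps x)-W(x)}{\eps x}.
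\]
Take absolute values and integrate over $\delta<\abs{x}<Y$. For the first term use Lemma~\ref{lem_dilation}, for both $v$ and $\ud$. For the second use $\abs{W}\le\mC_1\delta^2$, which follows from Lemma~\ref{lem_primitive} and \eqref{eta}. The result is
\[
\int_{\delta<\abs{x}<Y}\abs{w}\,dx\le Y\mK_2\,\eps+\frac{4\mC_1\delta^2}{\eps}\log\frac Y\delta .
\]
The minimum of the right side over $\eps>0$ is the first term in \eqref{main}. The interval $\abs{x}\le\delta$ contributes at most $2(\umax-\umin)\delta$, and $w=0$ for $\abs{x}>Y$. Adding \eqref{u_v} proves \eqref{main}.

By \eqref{init}, the first and third terms in \eqref{main} are $o(\delta^{1/2})$. The first term in \eqref{main_GT} is at least $(8Y\mC_1\mK_1\delta)^{1/2}$, and $\mK_1>0$ because $f\not\equiv0$ by (A2). Hence \eqref{main_GT} holds for small $\delta$.
\end{proof}

\section{The case of bounded spatial variation}\label{sec_bv}

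We do not know whether the logarithm in \eqref{main} is necessary. It can be dropped when the variation stays bounded, by the continuous form of the summation by parts used in \cite[Section~4]{GT}.

\begin{theorem}
Suppose in addition that $\TV(v(\cdot,t))\le\mK_3$ and $\TV(\ud(\cdot,t))\le\mK_3$. Then
\[
\|u(\cdot,t)-\ud(\cdot,t)\|_{L^1(\R)}\le2(Y\mC_1\mK_3)^{1/2}\delta+\|u_0-\ud_0\|_{L^1(\R)} .
\]
\end{theorem}

\begin{proof}
The Cauchy--Schwarz inequality, integration by parts and Lemma~\ref{lem_primitive} give, at time $t$,
\[
\norm{w}_{L^1(\R)}^2\le2Y\int_\R w\,W_x\,dx\le2Y\norm{W}_{L^\infty(\R)}\TV(w)\le4Y\mC_1\mK_3\,\delta^2 .
\]
Take square roots and add \eqref{u_v}.
\end{proof}

\begin{remark}
If $\abs{f'},\abs{g'}\ge\rho>0$, one may take $\mK_3=\umax-\umin+2L\mK_2/\rho$. Indeed, by \eqref{time} and \eqref{contraction} both solutions are $2L\mK_2$-Lipschitz in time in the $L^1$ norm, so their fluxes have spatial variation at most $2L\mK_2$. If $f=g$, the Kru\v{z}kov solutions satisfy Definition~\ref{def_sol} and \eqref{contraction}, so the argument applies without (A2) and (A3), with $\mK_3=\TV(u_0)$. These first order rates agree with \cite{Ruf} and \cite{Lucier}.
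\end{remark}

\end{document}
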